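\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\K{K}
\DeclareMathOperator\EE{EE}
\newcommand\q{\mathfrak q}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\let\ph\varphi
\let\eps\varepsilon
\let\mf\mathfrak
\let\wt\widetilde

\begin{document}

\begin{frontmatter}
\title{Commutators in Chevalley groups over rings without universal localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected Chevalley group with an irreducible root system of rank at
least $2$. We give a short proof of A.\,Stepanov's theorem that, for ideals $\mf a,\mf b$ of an
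arbitrary commutative ring $R$,
\begin{itemize}
\item
commutators of the extended elementary group $\wt E(R,\mf a)$ with the congruence subgroup
$G(R,\mf b)$ lie in $E(R,\mf a\mf b)[E(R,\mf a),E(R,\mf b)]$;
\item
their width is bounded independently of the ring and the ideals.
\end{itemize}
The only prerequisites are the Chevalley commutator formula and the big cell.
One continuity lemma yields both the normality of the elementary subgroup and Bak's key lemma.
The ideals are then handled by a subring of $R^4$, and the width by a direct product of rings.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

This article concerns commutators in a simply connected Chevalley group $G(R)$, where $R$ is a
commutative ring and the root system $\Phi$ is irreducible of rank at least $2$.
Our purpose is to simplify the proof of the main theorem of
A.\,Stepanov's paper~\cite[Theorem~11.1]{Step}. It consists of two assertions:
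\begin{itemize}
\item
for all ideals $\mf a$ and $\mf b$ of $R$ one has
$$
[\wt E(R,\mf a),G(R,\mf b)]\le\EE(R,\mf a,\mf b)=E(R,\mf a\mf b)[E(R,\mf a),E(R,\mf b)];
$$
\item
for each functorial generating set of $\EE$, the commutators $[a,b]$ with $a\in\wt E(R,\mf a)$ and
$b\in G(R,\mf b)$ have width bounded independently of $R$, $\mf a$, and $\mf b$.
\end{itemize}
Here $\wt E(R,\mf a)\ge E(R,\mf a)$ is the extended elementary group, recalled in
Section~\ref{sChev}. We prove both assertions in their original generality, with no further
conditions on $R$ or $\Phi$ (Theorems~\ref{main} and~\ref{width}).

The first assertion has a long list of predecessors. Normality of $E(R)$ is due to
A.\,Suslin~\cite{Suslin} for $\GL_n$ and to G.\,Taddei~\cite{Taddei} for Chevalley groups.
Commutator formulas with one ideal can be found in L.\,Vaserstein's paper~\cite{Vaserstein}, and
those with two ideals in the work of R.\,Hazrat, N.\,Vavilov, and Z.\,Zhang~\cite{HVZ,VZ}.
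Before~\cite{Step}, bounds for the width of commutators involved the dimension of the
ring~\cite{SivStep,StepVav}.

\smallskip
At the center of the subject is a lemma of A.\,Bak~\cite{Bak}: if $b\in G(R)$ becomes elementary
over $R_s$, then $[G(R,s^mR),b]\le E(R)$ for large $m$. For Chevalley groups it was first obtained
by commutator calculations with two denominators~\cite{HazVav,BHV}.
Stepanov avoids these calculations. He builds a versal ring for congruence subgroups of principal
level out of a faithful representation, shows that a certain ideal of this ring splits, and
proves absolute and relative dilation principles and key lemmas that are uniform under base
change. A tensor power of the versal ring then provides a generic element of $\wt E$.
This argument takes from earlier papers Taddei's theorem, the relative splitting
principle~\cite{ApteStep}, the inclusion $E(R,t^3R)\le E(tR)$, and a version of this inclusion
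for two ideals~\cite{StepCalc}.
More recently E.\,Voronetsky~\cite{VorElem,VorNil} replaced Bak's calculations by colocalization,
working with ind-pro-objects. His nilpotency results cover locally isotropic reductive groups,
but concern only the absolute case.

\smallskip
The proof below needs none of these constructions or imported results. It has three steps.
\begin{itemize}
\item
A product of root elements over $R_s$ depends $s$-adically continuously on the arguments of the
factors (Lemma~\ref{dilation}). Applied to $bx_\alpha(t)b^{-1}$, this gives Taddei's theorem.
Applied to $[g,b]$, where $g$ is the ordinary generic element of $G$, it gives Bak's lemma.
\item
We use Bak's lemma, in its absolute form, over a subring of $R^4$ that encodes $\mf a$ and
$\mf b$. This proves the commutator formula.
\item
We apply the commutator formula to a countable product of rings. This bounds the width, so no
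uniformity is required in the first two steps.
\end{itemize}
As in~\cite{Step}, no numerical value of the bound is obtained. The last section is not a part of
the proof. It shows that the multi-commutator formula and the nilpotency theorem of~\cite{Step}
follow from the same lemmas.

Several of the devices are borrowed. Lemma~\ref{conj} is the classical conjugation lemma,
see~\cite{Suslin,Taddei,HazVav}. For a polynomial ring Lemma~\ref{dilation} is a form of the
Quillen--Suslin dilation principle, and normality is deduced from it in the usual way.
The ideas of commuting with a generic element, of extending dilation beyond polynomial rings, and
of removing $s$-torsion by means of the big cell come from~\cite{Step}. Our subring of $R^4$ is a
two-ideal version of the double used in M.\,Stein's relativization~\cite{Stein},
cf.~\cite{Keune}, and Lemma~\ref{corner} plays the role of the splitting principle
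of~\cite{ApteStep}. The link between width and infinite products of rings goes back to
W.\,van der Kallen~\cite{vdK}; see~\cite{Morris} for related compactness arguments.
The contribution of this article is the observation that the three steps above suffice.

\section{Notation}

\subsection*{Groups}
We put $[a,b]=aba^{-1}b^{-1}$. Multiple commutators of subgroups are left normed.
The \emph{width} of a group element with respect to a generating set $\Sigma$ is the length of a
shortest word in $\Sigma\cup\Sigma^{-1}$ representing it.

\subsection*{Rings}
Rings and algebras are commutative and unital. If $B$ is an $R$-algebra and $s\in R$, then
$\lambda_s:B\to B_s$ is the localization at the powers of $s$. A finite sequence in $R$ is
\emph{unimodular} if no maximal ideal contains all its terms. Raising the terms to a power
preserves this property.

\section{Chevalley groups}\label{sChev}

Let $G$ be the simply connected Chevalley--Demazure group scheme over $\Z$ with a reduced
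irreducible root system $\Phi$ of rank at least $2$ and Weyl group $W$.
Put $A=\Z[G]$, so that $G(R)=\Hom(A,R)$. In particular, $G$ commutes with arbitrary direct products
of rings. We write $f(a)\in R$ for the value of $f\in A$ at $a\in G(R)$, and $e$ for the identity
element. The \emph{generic element} $g\in G(A)$ is given by $f(g)=f$.
A ring homomorphism and the map it induces on points of $G$ are denoted by the same letter.

A point $a\in G(R)$ is defined over a subring of $R$ if and only if all the values $f(a)$ lie in
this subring. For an ideal $\q$, the point $a$ belongs to the kernel $G(R,\q)$ of
$G(R)\to G(R/\q)$ if and only if $f(a)\equiv f(e)\pmod\q$ for all $f\in A$.

The root elements $x_\alpha(r)$, $\alpha\in\Phi$, $r\in R$, generate the elementary group $E(R)$.
They are additive in $r$, and for $\beta\ne\pm\gamma$ they satisfy the Chevalley commutator formula
\begin{equation}\label{chev}
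[x_\beta(u),x_\gamma(v)]=
\prod_{\substack{i,j>0\\ i\beta+j\gamma\in\Phi}}x_{i\beta+j\gamma}(N_{\beta\gamma ij}u^iv^j).
\end{equation}
The constants are integers, and $N_{\beta\gamma1j}=\pm1$ if $\beta+j\gamma\in\Phi$ and
$\beta-\gamma\notin\Phi$, see~\cite[\S4.3 and Theorem~5.2.2]{Carter}.

The normal subgroup of $E(R)$ generated by all $x_\alpha(q)$ with $q\in\q$ is denoted by $E(R,\q)$.
Following~\cite{Step}, we put $l=\#W$ and
\begin{align*}
\EE(R,\mf a,\mf b)&=E(R,\mf a\mf b)[E(R,\mf a),E(R,\mf b)],\\
\wt E(R,\mf a)&=\bigcap_{(r_1,\dots,r_l)}G(R,r_1\mf a)\cdots G(R,r_l\mf a),
\end{align*}
where $(r_1,\dots,r_l)$ runs over the unimodular sequences in $R$. By construction, the first group
is normal in $E(R)$ and the second one in $G(R)$.

\section{Gauss decomposition}

Let $T$ be the split maximal torus of $G$, and let $U$ and $U^-$ be the unipotent radicals of two
opposite Borel subgroups containing $T$. For $w\in W$ fix a representative $\dot w\in E(\Z)$,
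taking $e$ for $w=1$. We use the following textbook facts, see~\cite[II, 1.9]{Jantzen}.
Multiplication identifies $U^-\times T\times U$ with a principal open subscheme $\Omega$ of $G$,
the big cell, and the translates $\dot w\Omega$ cover $G$. Over a field the double cosets
$U^-\dot wTU$ are pairwise disjoint.

\begin{lem}\label{Gauss}
There are functions $d_w\in A$, $w\in W$, such that for every ring $R$ and every $b\in G(R)$:
\begin{enumerate}
\item[\rm(a)] the sequence $\bigl(d_w(b)\bigr)_{w\in W}$ is unimodular;
\item[\rm(b)] if $d_w(b)$ is invertible for some $w$, then $b\in E(R)$;
\item[\rm(c)] $d_1(e)=1$, and $d_w(e)=0$ for $w\ne1$.
\end{enumerate}
In particular, $\lambda_s(b)\in E(R_s)$ for $s=d_w(b)$.
\end{lem}

\begin{proof}
Let $\Omega$ be given by the invertibility of $d\in A$. Since $e\in\Omega(\Z)$, we may choose the
sign so that $d(e)=1$. Put $d_w(b)=d(\dot w^{-1}b)$. Assertion~(a) says that the translates of
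$\Omega$ cover $G$. The groups $U(R)$ and $U^-(R)$ are generated by root elements. As $G$ is simply
connected, $T(R)$ is generated by the values of the coroots, which are products of root elements.
Thus $\dot w\Omega(R)\subseteq E(R)$, which is~(b). For $w\ne1$ we have
$\dot w^{-1}\notin\Omega(\Q)$, so the integer $d_w(e)$ is zero.
\end{proof}

\section{Dilation principle and key lemma}

Fix $s\in R$. Let $J_k$ be the image of $s^kR$ in $R_s$, and let $H_k$ be the subgroup of $E(R_s)$
generated by $x_\alpha(J_k)$ for all $\alpha\in\Phi$. The next lemma says that the groups $H_k$
are a base of neighbourhoods of $e$ for a group topology on $E(R_s)$. It is the only place where
we use~\eqref{chev} and the assumption on the rank.

\begin{lem}\label{conj}
For any $h\in E(R_s)$ and $k\in\N$ there is $m\in\N$ such that $hH_mh^{-1}\le H_k$.
\end{lem}

\begin{proof}
The set of elements $h$ that have this property for all $k$ is closed under multiplication, so let
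$h=x_{-\alpha}(c)$, $c\in R_s$. By~\eqref{chev}, for sufficiently large $n$ we have
$hx_\mu(J_n)h^{-1}\le H_k$ for all roots $\mu\ne\alpha$. Hence $m=4n$ will do, once we express
$x_\alpha(s^{4n}r)$, $r\in R$, through elements of the groups $x_\mu(J_n)$ with $\mu\ne\alpha$.

As $\Phi$ is irreducible of rank at least $2$, some root $\gamma\ne\alpha$ forms an acute angle
with $\alpha$. Let $j$ be the largest integer such that $\beta=\alpha-j\gamma$ is a root.
Then $1\le j\le3$ and $\beta-\gamma\notin\Phi$. Write~\eqref{chev} for
$$
[x_\beta(\pm s^{(4-j)n}r),\,x_\gamma(s^n)].
$$
All arguments on both sides of this identity lie in $J_n$. The root $\alpha$ occurs exactly once,
and for a suitable sign the corresponding factor is $x_\alpha(s^{4n}r)$. Solving for this factor
gives the required expression.
\end{proof}

\begin{lem}\label{dilation}
Let $B$ be an $R$-algebra and $\ph_0:B\to R$ an $R$-algebra homomorphism. Suppose that $F\in G(B)$
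satisfies $\lambda_s(F)\in E(B_s)$ and $\ph_0(F)=e$. Then there is $m\in\N$ such that
$\ph(F)\in E(R)$ for every $R$-algebra homomorphism $\ph:B\to R$ congruent to $\ph_0$ modulo $s^mR$.
\end{lem}

\begin{proof}
Write $\lambda_s(F)=\prod_{i=1}^nx_{\alpha_i}(f_i/s^p)$ with $f_i\in B$, and put
$$
c_i=\ph_0(f_i)/s^p,\qquad h_i=x_{\alpha_1}(c_1)\cdots x_{\alpha_i}(c_i)\in E(R_s).
$$
Then $h_n=\lambda_s\ph_0(F)=e$. By Lemma~\ref{conj} there is $k\ge1$ such that
$h_iH_kh_i^{-1}\le H_1$ for all $i$. Let $m=p+k$. For $\ph$ as in the statement we have
$\ph(f_i)/s^p=c_i+q_i$ with $q_i\in J_k$, and so
$$
\lambda_s\ph(F)=\prod_{i=1}^nx_{\alpha_i}(c_i)x_{\alpha_i}(q_i)
=\prod_{i=1}^nh_ix_{\alpha_i}(q_i)h_i^{-1}\in H_1.
$$
Thus $\lambda_s\ph(F)=\lambda_s(v)$, where $v\in E(R)$ is a product of elements $x_\alpha(sr)$,
$r\in R$.

The element $z=v^{-1}\ph(F)$ is trivial over $R_s$. It is also trivial over $R/sR$, because both
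$v$ and $\ph(F)$ are. Hence $d_1(z)$ maps to $1$ in both of these rings, and therefore lies in no
prime ideal of $R$. By Lemma~\ref{Gauss}(b), $z\in E(R)$.
\end{proof}

We apply this lemma twice.

\begin{cor}[Taddei]\label{normal}
For every ring $R$ the subgroup $E(R)$ is normal in $G(R)$.
\end{cor}

\begin{proof}
Let $b\in G(R)$, $\alpha\in\Phi$, and $s=d_w(b)$. Lemma~\ref{dilation} applies to $B=R[t]$,
$F=bx_\alpha(t)b^{-1}$, and $\ph_0(t)=0$. It shows that the additive group
$\{r\in R\mid bx_\alpha(r)b^{-1}\in E(R)\}$ contains the ideal $d_w(b)^mR$ for large $m$.
The sum of these ideals over $w\in W$ is $R$.
\end{proof}

\begin{keylem}[Bak, Hazrat--Vavilov]\label{key}
Let $b\in G(R)$ and $\lambda_s(b)\in E(R_s)$. Then there is $m\in\N$ such that $[a,b]\in E(R)$ for
all $a\in G(R,s^mR)$.
\end{keylem}

\begin{proof}
Take $B=R\otimes_\Z A$ and $F=[g,b]\in G(B)$. Corollary~\ref{normal} for the ring $B_s$ gives
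$\lambda_s(F)\in E(B_s)$. A point $a\in G(R)$ defines the $R$-algebra homomorphism
$\ph_a:r\otimes f\mapsto rf(a)$, and $\ph_a(F)=[a,b]$. If $a\in G(R,s^mR)$, then $\ph_a$ is
congruent to $\ph_e$ modulo $s^mR$. Now apply Lemma~\ref{dilation} with $\ph_0=\ph_e$.
\end{proof}

\section{Relativization}\label{sRel}

Let $\mf a$ and $\mf b$ be ideals of $R$. Embed $R$ diagonally in the ring $R^4$ and consider the
idempotents $\eps=(0,1,0,1)$ and $\eta=(0,0,1,1)$. The elements $1,\eps,\eta,\eps\eta$ form a basis
of $R^4$, and
$$
C=R\oplus\mf a\eps\oplus\mf b\eta\oplus\mf a\mf b\,\eps\eta
$$
is an $R$-subalgebra. We regard $G(C)$ as a subgroup of $G(R)^4$.
For $a\in G(R,\mf a)$ and $b\in G(R,\mf b)$ put
$$
a'=(e,a,e,a),\qquad b''=(e,e,b,b),\qquad\text{so that}\quad[a',b'']=(e,e,e,[a,b]).
$$
For $f\in A$ we have $f(a')=f(e)+\bigl(f(a)-f(e)\bigr)\eps$ and
$f(b'')=f(e)+\bigl(f(b)-f(e)\bigr)\eta$. Hence $a',b''\in G(C)$, and for any $r\in R$
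\begin{equation}\label{level}
a\in G(R,r\mf a)\implies a'\in G(C,rC).
\end{equation}

\begin{lem}\label{corner}
If $(e,e,e,c)\in E(C)$, then $c\in\EE(R,\mf a,\mf b)$.
\end{lem}

\begin{proof}
Let $D$ be the diagonal subgroup of $E(R)^4$, and let
\begin{gather*}
P=\{u'\mid u\in E(R,\mf a)\},\qquad Q=\{v''\mid v\in E(R,\mf b)\},\\
Z=\{(e,e,e,z)\mid z\in\EE(R,\mf a,\mf b)\}.
\end{gather*}
The subgroup $Z$ is normal in $E(R)^4$, we have $[P,Q]\le Z$, and $D$ normalizes $P$ and $Q$.
So $DPQZ$ is a group. By additivity of $x_\alpha$ it contains all root elements over $C$, and hence
contains $E(C)$. Its elements have the form $(h,hu,hv,huvz)$ with $z\in\EE(R,\mf a,\mf b)$.
If the first three entries are trivial, then the last one equals $z$.
\end{proof}

\begin{lem}\label{local}
Let $b\in G(R,\mf b)$, $w\in W$, and $s=d_w(b)$. Then $\lambda_s(b'')\in E(C_s)$.
\end{lem}

\begin{proof}
Note that $s\equiv d_w(e)\pmod{\mf b}$. If $w=1$, then $1-s\in\mf b$, so $C$ contains
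$s+(1-s)\eta=(s,s,1,1)$. Therefore $d_1(b'')=(1,1,s,s)$ divides $s$ in $C$ and is invertible in
$C_s$, and Lemma~\ref{Gauss}(b) applies.

If $w\ne1$, then $s\in\mf b$, so the subring $C_s$ of $R_s^4$ contains $\eta$. By Lemma~\ref{Gauss},
$\lambda_s(b)=\prod_ix_{\alpha_i}(r_i)$ with $r_i\in R_s$. Then
$\lambda_s(b'')=\prod_ix_{\alpha_i}(r_i\eta)$.
\end{proof}

\section{Relative commutator formula}

\begin{thm}\label{main}
For any ideals $\mf a$ and $\mf b$ of a ring $R$,
$$
[\wt E(R,\mf a),G(R,\mf b)]\le\EE(R,\mf a,\mf b).
$$
\end{thm}

\begin{proof}
Let $a\in\wt E(R,\mf a)$ and $b\in G(R,\mf b)$, and list the elements $d_w(b)$ as $s_1,\dots,s_l$.
By Lemma~\ref{local} and Key Lemma~\ref{key} for the ring $C$, there is $m$ such that $b''$ commutes
with each of the groups $G(C,s_k^mC)$ modulo the normal subgroup $E(C)$.

The sequence $s_1^m,\dots,s_l^m$ is unimodular, so $a=a_1\cdots a_l$ with $a_k\in G(R,s_k^m\mf a)$.
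By~\eqref{level}, $b''$ commutes modulo $E(C)$ with every $a_k'$, and hence with their product $a'$.
In other words, $(e,e,e,[a,b])\in E(C)$. It remains to use Lemma~\ref{corner}.
\end{proof}

\section{Width of commutators}

A \emph{functorial generating set} $\Sigma$ for $\EE$ assigns to each triple $(R,\mf a,\mf b)$ a
generating set $\Sigma(R,\mf a,\mf b)$ of $\EE(R,\mf a,\mf b)$. It is required that every
homomorphism $R_1\to R_2$ taking $\mf a_1$ into $\mf a_2$ and $\mf b_1$ into $\mf b_2$ take
$\Sigma(R_1,\mf a_1,\mf b_1)$ into $\Sigma(R_2,\mf a_2,\mf b_2)$.

\begin{thm}\label{width}
Let $\Sigma$ be a functorial generating set for $\EE$. There is $L\in\N$, depending only on $\Phi$
and $\Sigma$, such that for every triple $(R,\mf a,\mf b)$ and all $a\in\wt E(R,\mf a)$,
$b\in G(R,\mf b)$ the commutator $[a,b]$ has width at most $L$ with respect to
$\Sigma(R,\mf a,\mf b)$.
\end{thm}

\begin{proof}
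Suppose not. For each $n\in\N$ choose a triple $(R_n,\mf a_n,\mf b_n)$ and elements
$a_n\in\wt E(R_n,\mf a_n)$, $b_n\in G(R_n,\mf b_n)$ whose commutator has width greater than $n$. Put
$$
R=\prod_nR_n,\quad\mf a=\prod_n\mf a_n,\quad\mf b=\prod_n\mf b_n,\quad a=(a_n)_n,\quad b=(b_n)_n,
$$
where the products are direct. Since $G$ commutes with direct products, $b\in G(R,\mf b)$.
For $r=(r_n)_n\in R$ we have $r\mf a=\prod_nr_n\mf a_n$, and hence
$G(R,r\mf a)=\prod_nG(R_n,r_n\mf a_n)$. A unimodular sequence of length $l$ in $R$ projects to a
unimodular sequence in each $R_n$. The corresponding factorizations of the elements $a_n$ all have
$l$ factors, so together they form a factorization of $a$. Thus $a\in\wt E(R,\mf a)$.

By Theorem~\ref{main}, $[a,b]$ has some finite width $L$ with respect to $\Sigma(R,\mf a,\mf b)$.
Projecting to $R_n$, we see that $[a_n,b_n]$ has width at most $L$ for every $n$, a contradiction.
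\end{proof}

The conditions $\mf b=R$ and $\mf a=\mf b=R$ are preserved by direct products. So the same proof
applies to functorial generating sets of $E(R,\mf a)=\EE(R,\mf a,R)$ and to the root elements of
$E(R)$. This gives also~\cite[Theorem~9.1 and Corollary~9.2]{Step}.

\section[Multi-commutators and nilpotent structure of K1]
{Multi-commutators and nilpotent structure of $\K_1$}

We finish with two applications from~\cite[Theorems~11.3 and~12.7]{Step}. The deductions follow
that paper, with the dimension filtration replaced by a direct induction.

\begin{lem}\label{incl}
We have $[G(R,\mf a),G(R,\mf b)]\le G(R,\mf a\mf b)$. The group $\wt E(R,\mf a\mf b)$ contains
$[\wt E(R,\mf a),G(R,\mf b)]$ and $\EE(R,\mf a,\mf b)$.
\end{lem}

\begin{proof}
In the notation of Section~\ref{sRel}, the value of $f\in A$ at $[a',b'']$ is
$f(e)+\bigl(f([a,b])-f(e)\bigr)\eps\eta$. It lies in $C$, which gives the first inclusion.
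Consequently, each $G(R,r_k\mf a)$ commutes with $G(R,\mf b)$ modulo the normal subgroup
$G(R,r_1\mf a\mf b)\cdots G(R,r_l\mf a\mf b)$, which gives the second one.
If $\sum_kp_kr_k=1$, then $x_\alpha(q)=\prod_kx_\alpha(r_kp_kq)$. Hence $E(R,\q)\le\wt E(R,\q)$ for
every ideal $\q$, and the third inclusion follows from the second.
\end{proof}

Together with Theorem~\ref{main} this implies the multi-commutator formula.

\begin{cor}
For ideals $\mf a_1,\dots,\mf a_n$ of $R$, where $n\ge2$, we have
$$
[\wt E(R,\mf a_1),G(R,\mf a_2),\dots,G(R,\mf a_n)]\le\EE(R,\mf a_1\cdots\mf a_{n-1},\mf a_n).
$$
\end{cor}

A \emph{dimension function} in the sense of~\cite[Definition~12.1]{Step} assigns to each ring $R$ a
value $\delta(R)\in\Z\cup\{\infty\}$, subject to three axioms.
\begin{enumerate}
\item[(D1)]
If $\delta(R)\le1$, then $[G(R,\mf a),G(R,\mf b)]\le\EE(R,\mf a,\mf b)$ for all $\mf a,\mf b$.
\item[(D2)]
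If $0<\delta(R)<\infty$, then for each ideal $\mf b$ there is a multiplicative set $S\subseteq R$
such that $G(S^{-1}R,S^{-1}\mf b)=E(S^{-1}R,S^{-1}\mf b)$ and $\delta(R/sR)<\delta(R)$ for all
$s\in S$.
\item[(D3)]
If $\delta(R)<\infty$, then $R$ is Noetherian.
\end{enumerate}

\begin{thm}
Let $\delta$ be a dimension function, $n\ge1$, and $\delta(R)\le n$. For any ideals
$\mf a_0,\dots,\mf a_n$ of $R$ we have
$$
[G(R,\mf a_0),\dots,G(R,\mf a_n)]\le\EE(R,\mf a_0\cdots\mf a_{n-1},\mf a_n).
$$
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=1$ being (D1). Let $n\ge2$. Put
$\mf a=\mf a_0\cdots\mf a_{n-1}$, $\mf b=\mf a_n$, and
$$
H=[G(R,\mf a_0),\dots,G(R,\mf a_{n-1})],\qquad M=\EE(R,\mf a_0\cdots\mf a_{n-2},\mf a_{n-1}).
$$
By Lemma~\ref{incl}, $H\le G(R,\mf a)$ and $M\le\wt E(R,\mf a)$. If $\delta(R)<n$, then $H\le M$ by
induction, and Theorem~\ref{main} applies. So let $\delta(R)=n$, $a\in H$, and $b\in G(R,\mf b)$.

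Take $S$ from (D2) and $C$ from Section~\ref{sRel}. Over $S^{-1}R$ the element $b$ is a product of
elements $hx_\alpha(q)h^{-1}$ with $h\in E(S^{-1}R)$ and $q\in S^{-1}\mf b$. Replacing each $q$ by
$q\eta$, we see that $b''$ is elementary over $S^{-1}C$. As $A$ is finitely generated, $b''$ is
already elementary over $C_s$ for some $s\in S$. By Key Lemma~\ref{key}, implication~\eqref{level},
and Lemma~\ref{corner}, there is $m$ such that $[v,b]\in\EE(R,\mf a,\mf b)$ for all
$v\in G(R,s^m\mf a)$.

By (D3) and the Artin--Rees lemma, $\mf a\cap s^kR\subseteq s^m\mf a$ for some $k\ge1$.
Since $\delta(R/s^kR)<n$ and $\EE$ preserves surjections, the induction hypothesis gives $a=uv$ with
$u\in M$ and $v\in G(R,s^kR)$. Then $v\in G(R,\mf a\cap s^kR)\le G(R,s^m\mf a)$. Finally,
$$
[a,b]=u[v,b]u^{-1}\cdot[u,b].
$$
The first factor lies in $\EE(R,\mf a,\mf b)$ because $u\in E(R)$, and the second one by
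Theorem~\ref{main}.
\end{proof}

The basic example is the Bass--Serre dimension of Noetherian rings. For it, (D2) is provided by the
proof of~\cite[Lemma~4.17]{Bak}. Rings of dimension $0$ are semilocal, and for them
$G(R,\q)=E(R,\q)$. Therefore (D1) is obtained by running the above induction step for $n=1$, with
$H=G(R,\mf a_0)$ and $M=E(R,\mf a_0)$.

\end{document}
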